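# Ground-completeness for Lüttgen–Vogler ready simulation without normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhu, Zhang and Zhou gave an axiom system for Lüttgen and Vogler's ready simulation on the calculus CLL_R. Their main theorem says that it is ground-complete for finite processes. We prove this from a single expansion lemma, without normal forms, soundness or precongruence. We also show that one of their axioms, idempotence of external choice, is unsound and makes every inequation derivable once there are two actions. Our proof uses only a sound special case of that axiom, so it gives both their completeness theorem and a stronger, corrected one. Finally, we prove the corrected system sound for the whole calculus. All proofs start from the operational rules.

## 1. Introduction

### Previous work

Lüttgen and Vogler [1] introduced a ready simulation preorder for transition systems with an inconsistency predicate, and proved that conjunction is its greatest lower bound. Zhang, Zhu and Zhang [2] defined the calculus CLL_R for this setting and proved that the preorder is a precongruence. Zhang, Zhu, Zhang and Zhou [4], following their earlier preprint [3], presented the axiom system $AX_{\rm CLL}$. They state that it is sound [4, Theorem 3.20] and, as their main result, that it is ground-complete for finite processes [4, Theorem 4.10].

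The simplest proof I know of is the one in [4]. It has four stages.

1. Define a class of normal forms and prove separate closure lemmas for conjunction, external choice and parallel composition.
2. Prove that every finite process has a normal form.
3. Prove completeness for normal forms.
4. Transfer a given refinement to the normal forms, using soundness.

Through the last stage, completeness depends on the whole soundness proof, and hence on the precongruence theorem and the greatest-lower-bound property, both imported from [2].

### What is new

**A simpler proof.** We prove in one induction that every finite process is provably equal to the disjunction of its consistent stable descendants, and that each of these is provably equal to its one-step expansion. Ready simulation compares exactly these descendants and steps, so completeness follows in a few lines. The one induction replaces stages 1 and 2. Stage 4 disappears, together with everything it depends on. The whole proof is Sections 3 and 4, and Section 3 includes proofs of the elementary operational facts that [4] quotes.

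**A correction.** The axiom EC3 of [4], $x\Box x=x$, is unsound, so the soundness theorem used in stage 4 is false as stated (Section 6). I have not seen this noted before. We restrict EC3 to prefixed terms and prove completeness for this weaker system. The argument of [4] can be repaired by the same restriction, but it still needs all four stages.

**A self-contained soundness proof.** Section 5 proves the corrected system sound for all processes, including recursive ones. It is not used for completeness.

Expanding a term by its first steps is a classical idea, found in Brzozowski's derivatives [5] and Milner's expansion law [6]. The elementary derived laws at the start of Section 4 are also used in [4]. No result from the literature is assumed below.

## 2. Definitions and statement

### The calculus

Let $a,b$ range over a set $Act$ of visible actions, $\alpha$ over $Act\cup\{\tau\}$, and $A$ over subsets of $Act$. *Processes* are the closed terms of

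$$t::=0\mid\bot\mid\alpha.t\mid t\vee t\mid t\Box t\mid t\wedge t\mid t\parallel_A t\mid X\mid\langle X|E\rangle ,$$

where $E$ is a guarded system of equations $Y=t_Y$. The *unfolding* of the recursion $\langle X|E\rangle$ is $t_X$ with each variable $Y$ defined by $E$ replaced by $\langle Y|E\rangle$.

A process is *finite* if it contains no recursion. It is *basic* if, in addition, it contains neither $\bot$ nor $\wedge$. The symbol $\odot$ ranges over $\Box,\wedge,\parallel_A$, and $\equiv$ is syntactic identity.

The $\tau$-transitions are generated by these rules:

- $\tau.p\xrightarrow{\tau}p$, $\;p\vee q\xrightarrow{\tau}p$ and $p\vee q\xrightarrow{\tau}q$.
- If $p\xrightarrow{\tau}p'$, then $p\odot q\xrightarrow{\tau}p'\odot q$ and $q\odot p\xrightarrow{\tau}q\odot p'$.
- A recursion has the $\tau$-transitions of its unfolding.

A process is *stable* if it has no $\tau$-transition. The *descendants* of a process are the processes it reaches by zero or more $\tau$-transitions. The visible transitions are generated by these rules:

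- $a.p\xrightarrow{a}p$.
- If $p\xrightarrow{a}p'$ and $q$ is stable, then $p\Box q\xrightarrow{a}p'$ and $q\Box p\xrightarrow{a}p'$. If also $a\notin A$, then $p\parallel_Aq\xrightarrow{a}p'\parallel_Aq$ and $q\parallel_Ap\xrightarrow{a}q\parallel_Ap'$.
- If $p\xrightarrow{a}p'$ and $q\xrightarrow{a}q'$, then $p\wedge q\xrightarrow{a}p'\wedge q'$. If also $a\in A$, then $p\parallel_Aq\xrightarrow{a}p'\parallel_Aq'$.
- A recursion has the visible transitions of its unfolding.

The *ready set* $I(p)$ is the set of labels of the transitions of $p$. The set $F$ of *inconsistent* processes is the least set satisfying the following.

- **(F1)** It contains $\bot$. It contains $\alpha.p$ if it contains $p$, and $p\vee q$ if it contains both operands. It contains $p\odot q$ if it contains either operand, and a recursion if it contains its unfolding.
- **(F2)** It contains every stable $p\wedge q$ with $I(p)\ne I(q)$.
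- **(F3)** It contains $p\wedge q$ if, for some $\alpha\in I(p\wedge q)$, it contains all $\alpha$-successors of $p\wedge q$.
- **(F4)** It contains a conjunction or a recursion if it contains all its stable descendants.

These are the rules of [4, Table 1]. We have ordered them so that negative premises refer only to relations already defined, so they define the same model. Each member of $F$ has a well-founded derivation. For processes other than conjunctions and recursions, only (F1) applies, so its conditions are also necessary. In particular, basic processes are consistent.

Write $p\Downarrow s$ if $s$ is stable and is reached from $p$ by a path labelled $\tau^*$ that lies entirely outside $F$. Define $p\Downarrow_a s$ likewise, for paths labelled $\tau^*a\tau^*$.

A *stable ready simulation* is a relation $R$ on stable processes such that, whenever $pRq$ and $p\notin F$:

- $q\notin F$ and $I(p)=I(q)$;
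- if $p\Downarrow_ap'$, then $q\Downarrow_aq'$ for some $q'$ with $p'Rq'$.

*Ready simulation* $p\sqsubseteq q$ holds if for every $s$ with $p\Downarrow s$ there is a $t$ with $q\Downarrow t$ such that some stable ready simulation contains $(s,t)$. It is a preorder, since the identity on stable processes is a stable ready simulation and these relations compose.

### The axioms

We write $\sum$ for a finite iterated $\Box$, the empty sum being $0$. An equation stands for two inequations, and the variables range over processes. The rules of the system $AX$ are reflexivity, transitivity, and monotonicity of prefixing, $\vee$, $\Box$, $\wedge$ and $\parallel_A$. Its axioms are as follows.

| Name | Axioms |
|---|---|
| EC1, EC2 | $x\Box y=y\Box x$, $\quad(x\Box y)\Box z=x\Box(y\Box z)$ |
| EC3′ | $a.x\Box a.x=a.x$ |
| EC4, EC5 | $x\Box0=x$, $\quad x\Box\bot=\bot$ |
| DI1, DI2 | $x\vee y=y\vee x$, $\quad x\vee(y\vee z)=(x\vee y)\vee z$ |
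| DI3–DI5 | $x\vee x=x$, $\quad x\vee\bot=x$, $\quad x\le x\vee y$ |
| CO1–CO3 | $x\wedge y=y\wedge x$, $\quad x\wedge x=x$, $\quad x\wedge\bot=\bot$ |
| PR1, PR2 | $a.\bot=\bot$, $\quad\tau.x=x$ |
| PA1, PA2 | $x\parallel_Ay=y\parallel_Ax$, $\quad x\parallel_A\bot=\bot$ |
| DS1–DS3 | $x\odot(y\vee z)\le(x\odot y)\vee(x\odot z)$ |
| DS4 | $a.(x\vee y)\le a.x\Box a.y$, if $x,y$ are basic |
| ECC1 | $P\wedge Q=\bot$, if $\{a_i:i<n\}\ne\{b_j:j<m\}$ |
| ECC2 | $\sum_i a_i.(x_i\wedge y_i)\le P\wedge\sum_i a_i.y_i$ |
| ECC3 | $P\wedge\sum_i a_i.y_i\le\sum_i a_i.(x_i\wedge y_i)$, if the $a_i$ are distinct |
| EXP1 | $P\parallel_AQ\le M$ |
| EXP2 | $M\le P\parallel_AQ$, if all $x_i,y_j$ are basic |

Here $P\equiv\sum_{i<n}a_i.x_i$, $\;Q\equiv\sum_{j<m}b_j.y_j$ with $n,m\ge0$, and

$$M\equiv\Big(\sum_{a_i\notin A}a_i.(x_i\parallel_AQ)\ \Box\sum_{b_j\notin A}b_j.(P\parallel_Ay_j)\Big)\ \Box\sum_{a_i=b_j\in A}a_i.(x_i\parallel_Ay_j).$$

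The system $AX_{\rm CLL}$ of [4] is the same, except that it has EC3, $x\Box x=x$, in place of EC3′. Until Section 6, the symbols $\le$ and $=$ between processes mean derivability in $AX$.

> **Theorem.**
>
> (A) If $p,q$ are finite and $p\sqsubseteq q$, then $p\le q$.
>
> (B) For all processes $p,q$, if $p\le q$, then $p\sqsubseteq q$.

Every derivation in $AX$ is a derivation in $AX_{\rm CLL}$. So (A) implies the ground-completeness theorem of [4] exactly as stated there.

## 3. States

The $\tau$-rules give the following at once.

$(*)$ The stable descendants of $p\odot q$ are exactly the processes $s\odot t$, where $s$ and $t$ are stable descendants of $p$ and $q$ respectively.

The next lemma collects known facts about the transition system [2].

**Lemma 1.**

(a) A process with a visible transition is stable.

(b) A consistent process has a consistent stable descendant.

(c) If $p\in F$ and $p\xrightarrow{\tau}p'$, then $p'\in F$.

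(d) If $p\notin F$ and $a\in I(p)$, then $p$ has a consistent $a$-successor.

*Proof.* (a) Induct on the derivation of the transition. A prefix $a.q$ is stable. In the other rules, each operand, or the unfolding, is stable by a premise or by induction.

(b) Induct on the term. The processes $0$ and $a.q$ are stable, and (F4) covers conjunctions and recursions. For $\tau.q$ and $q\vee r$, apply induction to a consistent operand. For $\Box$ and $\parallel_A$, apply it to both operands and use $(*)$.

(c) Induct on the derivation of $p\in F$. Suppose the last rule is (F1). For $\tau.q$ and $q\vee r$, the claim $p'\in F$ is a premise. For $q\odot r$, the inconsistent operand is unchanged or stays inconsistent by induction. For a recursion, apply induction to the unfolding.

Rule (F2) does not apply, as $p$ is unstable. In (F3) we have $\alpha=\tau$ by (a), so $p'\in F$ is a premise. In (F4), all stable descendants of $p'$ are inconsistent, so $p'\in F$ by (b).

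(d) Induct on the derivation of an $a$-transition of $p$. Prefixes are covered by (F1) and conjunctions by (F3). In the other cases the operands, or the unfolding, are consistent. By induction, the transitions in the premises can be chosen with consistent targets. The same rule then gives a consistent successor of $p$. ∎

Call a consistent stable process a **state**. Define

$$S(p)=\{\text{states that are descendants of }p\},\qquad S_a(p)=\bigcup_{p\xrightarrow{a}p'}S(p').$$

For stable $p$ we have $S(p)=\{p\}\setminus F$. By Lemma 1,

$$p\in F\iff S(p)=\emptyset,\qquad\quad I(s)=\{a:S_a(s)\ne\emptyset\}\ \text{ for every state }s.\tag{1}$$

By Lemma 1(c), $p\Downarrow s$ just means $s\in S(p)$. Likewise, for a state $s$, the relation $s\Downarrow_as'$ means $s'\in S_a(s)$.

Extend any relation $R$ to sets by writing $U\,R\,V$ when every $u\in U$ has some $v\in V$ with $uRv$. Call a relation $R$ on states a *simulation* if $sRt$ implies $I(s)=I(t)$ and $S_a(s)\,R\,S_a(t)$ for all $a$. Simulations are exactly the restrictions of stable ready simulations to states. Hence $\sqsubseteq$ on states is the largest simulation, and for processes $p,q$ and states $s,t$,

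$$\begin{aligned}p\sqsubseteq q&\iff S(p)\sqsubseteq S(q),\\ s\sqsubseteq t&\iff I(s)=I(t)\text{ and }S_a(s)\sqsubseteq S_a(t)\text{ for all }a.\end{aligned}\tag{2}$$

Put $U\odot V=\{u\odot v:u\in U,\ v\in V\}$. The $\tau$-rules, $(*)$ and (F1) give

$$S(\tau.p)=S(p),\qquad S(p\vee q)=S(p)\cup S(q),\qquad S(p\odot q)=(S(p)\odot S(q))\setminus F.\tag{3}$$

If $s,t$ are states, so are $s\Box t$ and $s\parallel_At$. For states $s,t$, the rules for visible transitions and (3) therefore give

$$\begin{aligned}
S_a(s\Box t)&=S_a(s)\cup S_a(t),\\
S_a(s\wedge t)&=(S_a(s)\wedge S_a(t))\setminus F,\\
S_a(s\parallel_At)&=\begin{cases}S_a(s)\parallel_AS_a(t)&\text{if }a\in A,\\ (S_a(s)\parallel_A\{t\})\cup(\{s\}\parallel_AS_a(t))&\text{if }a\notin A.\end{cases}
\end{aligned}\tag{4}$$

## 4. Completeness

In this section all processes are finite, and *smaller* means having fewer symbols. By the rules, a finite process has finitely many transitions, each to a smaller process. So the sets $S(p)$ and $S_a(p)$ are finite.

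By DI1–DI5 and monotonicity, $\vee$ is a least upper bound for $\le$, and $\bot$ is a least element. We may thus write $\bigvee U$ for a finite set $U$, with $\bigvee\emptyset\equiv\bot$. Each $\odot$ is commutative and has $\bot$ as a zero. It also distributes over $\vee$: one direction is DS1–DS3, and the other follows from monotonicity. Hence

$$\Big(\bigvee U\Big)\odot\Big(\bigvee V\Big)=\bigvee(U\odot V).\tag{5}$$

Let $B$ be the set of processes provably equal to a basic process. It contains $0$ and is closed under prefixing, $\vee$, $\Box$ and $\parallel_A$. Replacing equals by equals, we may apply DS4 and EXP2 to arguments in $B$. This gives the *merge law*

$$a.x\Box a.y=a.(x\vee y)\qquad(x,y\in B).\tag{6}$$

Here $\ge$ is DS4. For $\le$, bound both summands by $a.(x\vee y)$ and use EC3′.

We rearrange sums freely, by EC1, EC2 and EC4. For stable $p$ define

$$p_a\equiv\bigvee S_a(p),\qquad H(p)\equiv\sum_{a\in I(p)}a.p_a .$$

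**Lemma 2 (Expansion).** For every finite process $p$:

(i) $p=\bigvee S(p)$;

(ii) if $p$ is a state, then $p=H(p)$ and $p\in B$.

*Proof.* Induct on the size of $p$. By (1), the induction hypothesis has two consequences.

- (†) An inconsistent process smaller than $p$ equals $\bot$, so it can be dropped from a disjunction.
- (‡) If $s$ is a state no larger than $p$ and $a\in I(s)$, then $s_a\in B$. Indeed, $S_a(s)$ is a nonempty set of states smaller than $p$.

By (‡), $H(p)\in B$ when $p$ is a state. So for a state it suffices to prove $p=H(p)$. For any other process we need only (i), which reads $p=\bot$ when $p\in F$.

The cases $0$ and $\bot$ are trivial. The cases $\tau.q$ and $q\vee r$ follow from induction, PR2 and (3). If $p\equiv a.q$, then $p=a.\bigvee S(q)=H(p)$. If moreover $p\in F$, this is $a.\bot=\bot$.

Now let $p\equiv q\odot r$. Suppose first that $q,r$ are not both states. Then $p$ is not a state, and every member of $S(q)\odot S(r)$ is smaller than $p$. Induction, (5), (†) and (3) give

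$$p=\Big(\bigvee S(q)\Big)\odot\Big(\bigvee S(r)\Big)=\bigvee\big(S(q)\odot S(r)\big)=\bigvee S(p).$$

It remains to treat states $q,r$. By induction $p=H(q)\odot H(r)$ and $q,r\in B$. By (‡), all the $q_a$ and $r_a$ occurring in $H(q)$ and $H(r)$ lie in $B$.

*External choice.* Here $p$ is a state. In $H(q)\Box H(r)$, merge the summands with equal prefixes by (6). By (4), the result equals $H(p)$.

*Parallel composition.* Again $p$ is a state. Apply EXP1 and EXP2, and then replace $H(q),H(r)$ by $q,r$:

$$p=\sum_{a\in I(q)\setminus A}a.(q_a\parallel_Ar)\ \ \Box\sum_{a\in I(r)\setminus A}a.(q\parallel_Ar_a)\ \ \Box\sum_{a\in I(q)\cap I(r)\cap A}a.(q_a\parallel_Ar_a).$$

The processes under the prefixes lie in $B$, so we can merge equal prefixes by (6). By (5) and (4), the result equals $H(p)$.

*Conjunction.* If $I(q)\ne I(r)$, then $p\in F$ by (F2), and $p=\bot$ by ECC1. Otherwise $I(p)=I(q)=I(r)$, and

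$$p=\sum_{a\in I(p)}a.(q_a\wedge r_a)=H(p).$$

The first equality is ECC2 with ECC3. The second follows from (5), (†) and (4). This finishes the case $p\notin F$.

If $p\in F$, take a derivation of this fact of least height. It cannot end in (F1) or (F2), since $q,r$ are states with equal ready sets. It cannot end in (F4), whose only premise would be $p\in F$ itself. So it ends in (F3), and $S_a(p)=\emptyset$ for some $a\in I(p)$. Then $H(p)$ has the summand $a.\bot$, and $p=\bot$ by PR1 and EC5. ∎

**Proof of Theorem (A).** First let $s\sqsubseteq t$ be finite states, and induct on the size of $s$. By (2), $I(s)=I(t)$, and each $s'\in S_a(s)$ has some $t'\in S_a(t)$ with $s'\sqsubseteq t'$. By induction $s'\le t'$. Hence $s_a\le t_a$ for all $a$, and

$$s=H(s)\le H(t)=t.$$

For arbitrary finite $p\sqsubseteq q$ we have $S(p)\sqsubseteq S(q)$, and therefore $p=\bigvee S(p)\le\bigvee S(q)=q$. ∎

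## 5. Soundness

Processes may now contain recursion. The next two lemmas are known [1, 2], and the consistency argument in Lemma 3 follows the method of those papers. We include proofs so that part (B) is also self-contained.

**Lemma 3.** The process $p\wedge q$ is a greatest lower bound of $p$ and $q$ for $\sqsubseteq$.

*Proof.* The pairs $(s\wedge t,s)$ and $(s\wedge t,t)$, where $s\wedge t$ is a state, form a simulation by (F1), (F2) and (4). So $p\wedge q$ is a lower bound, by (3).

Let $K$ be the set of conjunctions $p\wedge q$ for which some state $r$ satisfies $r\sqsubseteq p$ and $r\sqsubseteq q$. We claim that $K\cap F=\emptyset$.

Otherwise choose $p\wedge q\in K\cap F$ with a derivation of least (ordinal) height. No premise of its last rule then concerns a member of $K$. Take $r$ as in the definition of $K$, and choose $s\in S(p)$ and $t\in S(q)$ with $r\sqsubseteq s$ and $r\sqsubseteq t$. We exclude each possible last rule.

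- By (1), $p$ and $q$ are consistent. This excludes (F1).
- By $(*)$ there is a $\tau$-path from $p\wedge q$ to $s\wedge t$, and every process on it lies in $K$. This excludes (F4), and (F3) with $\alpha=\tau$.
- In the remaining cases $p\wedge q$ is stable, using Lemma 1(a). So $p\equiv s$, $q\equiv t$ and $I(p)=I(r)=I(q)$, which excludes (F2).
- For (F3) with a visible $a$, we have $a\in I(r)$, so (1) provides $r'\in S_a(r)$. By (2) there are transitions $p\xrightarrow{a}p'$ and $q\xrightarrow{a}q'$ with $r'\sqsubseteq p'$ and $r'\sqsubseteq q'$. Then the $a$-successor $p'\wedge q'$ lies in $K$, which excludes this rule too.

This proves the claim. Thus $s\wedge t$ is a state whenever $r,s,t$ are states with $r\sqsubseteq s$ and $r\sqsubseteq t$. By this fact and (4), all such pairs $(r,s\wedge t)$ form a simulation. By (2) and (3), every lower bound of $p$ and $q$ is therefore below $p\wedge q$. ∎

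**Lemma 4.** Prefixing, $\vee$, $\Box$, $\wedge$ and $\parallel_A$ are monotone for $\sqsubseteq$, and PA1 is sound.

*Proof.* We use (2) throughout. For $\tau$-prefixing and $\vee$, use (3). For $a$-prefixing, use (1) and $S_a(a.p)=S(p)$. For $\wedge$, use Lemma 3. For $\Box$, (3) reduces the claim to states, where it follows from (4) and $I(s\Box t)=I(s)\cup I(t)$.

For $\parallel_A$, consider all pairs $(s\parallel_At,\ t'\parallel_As')$ with states $s\sqsubseteq s'$ and $t\sqsubseteq t'$. The set $I(s\parallel_At)$ is a symmetric function of $I(s)$ and $I(t)$, so by (4) these pairs form a simulation. By (3), $p\sqsubseteq p'$ and $q\sqsubseteq q'$ then imply $p\parallel_Aq\sqsubseteq q'\parallel_Ap'$. Taking $p'\equiv p$ and $q'\equiv q$ gives PA1, and monotonicity follows. ∎

**Proof of Theorem (B).** The rules and PA1 are sound by Lemma 4, since $\sqsubseteq$ is a preorder. By (1) and (2), two states with the same sets $S_a$ are below each other. The other axioms fall into five groups.

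1. *EC5, CO3, PR1, PA2, ECC1.* Both sides are inconsistent, so both have $S=\emptyset$.

2. *DI1–DI5, PR2, DS1–DS3.* By (3), the two sides have the same set $S$, except in DI5, where the left set is contained in the right one.

3. *CO1, CO2, ECC2.* These follow from Lemma 3 and monotonicity.

4. *EC1, EC2, EC4.* By (3) we may assume that the variables denote states. Then both sides are states with the same sets $S_a$, by (4).

5. *EC3′, DS4, ECC3, EXP1, EXP2.* Both sides are stable and have the same sets $S_a$. For DS4 this follows from (3), and in the other axioms the two sides have identical transitions. So it suffices to show that the right side is consistent whenever the left side is, and also conversely for EC3′.
   - In EC3′, each side is consistent exactly when $x$ is.
   - In DS4 and EXP2, the right side is basic.
   - In EXP1, consistency of the left side makes all $x_i,y_j$ consistent. The right side is built from them and $0$ by prefixing, $\Box$ and $\parallel_A$, which preserve consistency.
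   - In ECC3, $x_i\wedge y_i$ is the only $a_i$-successor of the left side, so it is consistent by (F3). Hence so is the right side. ∎

## 6. Why EC3 must be restricted

The law $x\Box x=x$ is asserted in [4, Proposition 3.7(3)], where its proof is left to the reader. Its failure in semantics that observe exact ready sets is familiar from CSP (see [7]). In the presence of conjunction, it makes the whole system collapse.

**Proposition 5.** If $Act$ has at least two elements, then EC3 is unsound, and $AX_{\rm CLL}$ derives $p\le q$ for all processes $p,q$.

*Proof.* Take $a\ne b$, and put $u\equiv a.0\Box b.0$ and $v\equiv a.0\vee b.0$. Then $u\in S(v\Box v)$ and $I(u)=\{a,b\}$, whereas $S(v)=\{a.0,\,b.0\}$. By (2), $v\Box v\not\sqsubseteq v$.

Now reason in $AX_{\rm CLL}$. Monotonicity and EC3 give $u\le v\Box v=v$. By CO2, DS2 and ECC1,

$$u=u\wedge u\le u\wedge v\le(u\wedge a.0)\vee(u\wedge b.0)=\bot\vee\bot=\bot .$$

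With $A=\{a,b\}$ and $m=0$, axiom EXP2 gives

$$0=(0\Box0)\Box0\le u\parallel_A0\le\bot\parallel_A0=\bot .$$

Hence $p=p\Box0\le p\Box\bot=\bot\le q$. ∎

So with two or more actions, $AX_{\rm CLL}$ as printed is complete for a degenerate reason. The proof in Section 4 makes no use of this. It takes place in $AX$, which by the Theorem derives exactly the valid inequations between finite processes.
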